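\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Strongly minimal division rings that interpret no field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every positive characteristic we construct strongly minimal rings which satisfy all the field axioms except associativity of multiplication and which interpret no infinite field. There are continuum many such theories. Every finite semifield embeds in a strongly minimal semifield interpreting no infinite field. These rings coordinatize non-Desarguesian translation planes of Morley rank two and Lenz--Barlotti class V.1.
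\end{abstract}

Keywords: Bilinear map, Nonassociative ring, Semifield, Translation plane, Morley rank, Hrushovski amalgamation

\section{Introduction}

This paper concerns the question whether rings of finite Morley rank come from algebraically closed fields. Rings are not assumed to be associative. A \emph{semifield} is a ring with a unit $1\neq0$ in which the equations $ax=b$ and $xa=b$ have unique solutions whenever $a\neq 0$; in other words, it is a not necessarily associative division ring.

Macintyre~\cite{Mac} proved that infinite $\omega$-stable fields are algebraically closed, and Cherlin~\cite{Ch} that $\omega$-stable associative division rings are commutative. Commutative associative rings were treated by Cherlin and Reineke~\cite{CR}, alternative rings by Rose~\cite{Ro}, and nonassociative rings of finite Morley rank by Nesin~\cite{Ne}. In characteristic zero, Myasnikov and Sohrabi~\cite{MS} give a complete answer: apart from a factor with zero multiplication, a ring of finite Morley rank is a finite product of finite dimensional algebras over algebraically closed fields. They find the fields inside the largest ring of scalars $P(f)$ of the multiplication $f$. In bounded exponent their analysis stops when $P(f)$ has a finite residue field, and Baudisch's groups~\cite{Ba96,Ba19} show that then there may be no field to find. Those examples are nilpotent. They leave open whether a field must reappear at the opposite extreme, for division rings.

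We show that it need not, even for commutative division rings of Morley rank one. Here are the main results. Their proofs are completed in Section~\ref{proofs:sec}.

\begin{thm}\label{main:thm}
For every prime $p$ there is a strongly minimal commutative semifield of characteristic $p$ which is CM-trivial and interprets no infinite field. There are $2^{\aleph_0}$ such semifields up to elementary equivalence.
\end{thm}

\begin{thm}\label{embed:thm}
Every finite semifield $S$ is a subring of a strongly minimal semifield $D$ which interprets no infinite field. If $S$ is commutative, $D$ can be chosen commutative.
\end{thm}

\begin{rem}
The rings in Theorem~\ref{main:thm} are not associative, since they are not fields. They are counterexamples to Zilber's trichotomy conjecture in which a single field axiom fails. Their multiplication $f$ is symmetric and becomes bijective on fixing either argument to be nonzero. Nevertheless $P(f)$ is finite. Indeed, a scalar $A\in P(f)$ acts as multiplication by $A1$, which lies in the center, and the center is a definable field.
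\end{rem}

There is a parallel question for projective planes. Baldwin~\cite{B94,B95} constructed almost strongly minimal non-Desarguesian planes at the bottom of the Lenz--Barlotti classification. Tent and Zilber~\cite{TZi} obtained another non-Desarguesian plane from a generic function on an algebraically closed field; its ternary ring is not distributive. Baldwin~\cite[Question 6.0.3]{B22} asks for uncountably categorical non-Desarguesian planes higher in the classification than his own. To our knowledge no non-Desarguesian translation plane of finite Morley rank was known. The planes below are both translation planes and dual translation planes.

\begin{thm}\label{plane:thm}
There are $2^{\aleph_0}$ elementarily inequivalent almost strongly minimal projective planes of Morley rank $2$ and Lenz--Barlotti class \textup{V.1} which interpret no infinite field. Every finite semifield plane is a subplane of a plane with these properties.
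\end{thm}

One cannot go higher. The only classes above V.1 consist of Moufang planes, and infinite Moufang planes of finite Morley rank are planes over algebraically closed fields (see Corollary~\ref{classical:cor}). We also obtain groups of the kind found by Baudisch, this time in the form of Heisenberg groups.

\begin{cor}\label{group:cor}
For $D$ as in Theorem~\ref{main:thm}, the group $UT_3(D)$ is connected, uncountably categorical, nilpotent of class $2$ and of Morley rank $3$. It interprets the division ring $D$, but no infinite field.
\end{cor}

Our method is Hrushovski's amalgamation~\cite{Hr}. The predimension is that of Baudisch~\cite{Ba96}, with the exterior square replaced by the symmetric or tensor square. Bounding sequences of differences of solutions, and the counting argument in Lemma~\ref{count:lem}, go back to Baudisch, Martin-Pizarro and Ziegler~\cite{BMZ1,BMZ2} and to the additive collapse~\cite{Ba09}. We give a self-contained collapse in which a translation invariant rank condition on solutions of quadratic systems replaces codes. It is compatible with the absence of zero divisors, and it forces every quadratic equation in one unknown to have a root. The latter is what turns a bilinear map into a division ring.

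Section~\ref{classical:sec} lists the results we quote. Section~\ref{bilin:sec} proves an amalgamation theorem for bilinear maps. The rings are constructed in Section~\ref{rings:sec}, and planes and groups are discussed in Section~\ref{planes:sec}.

\section{Some classical results}\label{classical:sec}

\begin{thm}[Macintyre~\cite{Mac}, Cherlin~\cite{Ch}]\label{mac:thm}
An infinite $\omega$-stable associative division ring is an algebraically closed field.
\end{thm}

The following known consequence marks the limits of Theorem~\ref{main:thm}.

\begin{cor}\label{classical:cor}
An infinite semifield of finite Morley rank which is alternative, or has characteristic zero, is an algebraically closed field.
\end{cor}
\begin{proof}
An alternative semifield which is not associative is an octonion algebra over its center~\cite{BK,Kl}. The center is a definable field, so it is finite or algebraically closed, and the norm form is isotropic. This is impossible. In characteristic zero the semifield is a finite dimensional algebra over an algebraically closed field $k$ by \cite[Theorem 1.2]{MS}. If $L_a$ denotes left multiplication by $a$ and $a\ne0$, then $L_a^{-1}L_b$ has an eigenvalue, whence $b\in ka$.
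\end{proof}

\begin{thm}[Lascar and Pillay, see~\cite{TZ}]\label{wei:thm}
A strongly minimal theory with $\acl(\emptyset)$ infinite has weak elimination of imaginaries. Moreover, its algebraically closed sets are elementary submodels.
\end{thm}

A stable theory is \emph{CM-trivial} if, whenever $A\subseteq B$ are algebraically closed sets of imaginaries and $\acl^{eq}(Ac)\cap B=A$, we have $\Cb(c/A)\subseteq\acl^{eq}(\Cb(c/B))$.

\begin{thm}[Pillay~\cite{Pi}]\label{pillay:thm}
A CM-trivial theory of finite Morley rank interprets no infinite field.
\end{thm}

\section{Bilinear maps}\label{bilin:sec}

Fix a prime $p$ and a finite semifield $S$ of characteristic $p$. All vector spaces are over $\F=\F_p$. We run two constructions at once. In the \emph{general case} $V^{(2)}$ denotes $V\otimes V$. In the \emph{commutative case}, which requires $S$ to be commutative, it denotes the symmetric square $\Sym^2V$. We write $uv$ for the image of $u\otimes v$ in $V^{(2)}$.

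For subspaces $U,W$ of $V$ we have $U^{(2)}\cap W^{(2)}=(U\cap W)^{(2)}$. Also
\[(U\oplus W)^{(2)}=U^{(2)}\oplus (U*W)\oplus W^{(2)},\]
where $U*W$ is spanned by the products $uw$ and $wu$, and so consists of one or two copies of $U\otimes W$. A product $uv$ of nonzero vectors lies in $U^{(2)}$ only if $u,v\in U$.

A \emph{bilinear space} is a vector space $V$ with a subspace $N(V)\subseteq V^{(2)}$ of \emph{relations}. This amounts to a full bilinear map from $V\times V$ to $\wh V=V^{(2)}/N(V)$. A subspace $U$ carries the relations $N(U)=N(V)\cap U^{(2)}$, so that $\wh U\subseteq\wh V$. We say that $V$ has \emph{no zero divisors} if $uv\notin N(V)$ for all nonzero $u,v$. An $\F$-algebra (commutative in the commutative case) is a bilinear space, with the kernel of its multiplication as the space of relations. This applies in particular to $S$.

\subsection{The predimension}

For subspaces $W\subseteq W'$ of $V$ with $W'/W$ finite, put
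\[\delta(W'/W)=\dim W'/W-\dim N(W')/N(W)\ \in\ \mathbb Z\cup\{-\infty\}.\]
This is additive in towers. Since $N(W')/N(W'\cap U)$ embeds in $N(W'+U)/N(U)$,
\begin{equation}\label{submod}
\delta(W'+U/U)\le\delta(W'/W'\cap U)
\end{equation}
whenever the right side is defined. We call $W$ \emph{strong} in $V$, and write $W\le V$, if $\delta(W'/W)\geq0$ for all such $W'$. An extension $W\subsetneq W'$ of finite codimension is \emph{free} if $\dim W'/W=1$ and $N(W')=N(W)$. It is \emph{primitive} if $\delta(W'/W)=0$ and $\delta(U/W)>0$ whenever $W\subsetneq U\subsetneq W'$. The next lemma is standard.

\begin{lem}\label{strong:lem}
\begin{enumerate}
\item The relation $\le$ is transitive. Finite intersections and directed unions of strong subspaces are strong.
\item Let $W\le V$ and let $c$ be a finite tuple. Let $d(c/W)$ be the minimum of $\delta(W'/W)$ over all $W'$ containing $W$ and $c$. Any $W'$ attaining the minimum is strong. There is a least strong subspace $\cl(W,c)$ containing $W$ and $c$, and it attains the minimum.
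\item A strong extension of finite codimension is a tower of free and primitive extensions.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{submod}, $W\le V$ implies $W\cap U\le U$ for every $U\subseteq V$. If $W\le U\le V$, then $\delta(W'/W)=\delta(W'/W'\cap U)+\delta(W'\cap U/W)\geq0$. This gives transitivity and the claim about intersections. A failure of strongness is witnessed by finitely many relations, which gives the claim about unions.

In (2), a minimizer is strong by additivity. By (1), a strong subspace of least dimension over $W$ containing $W$ and $c$ is contained in all the others. It is strong in every minimizer, so it is a minimizer itself.

For (3), let $W\le W'$ be proper. If $\delta(U/W)=0$ for some $W\subsetneq U\subseteq W'$, a minimal such $U$ is primitive over $W$ and strong in $W'$. Otherwise $W+\F x$ is free over $W$ and strong in $W'$ for any $x\in W'\setminus W$. Now use induction.
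\end{proof}

\subsection{Quadratic systems}

Let $X$ be a vector space with a basis $x_1,\dots,x_m$, thought of as unknowns. The space of quadratic polynomials over a bilinear space $V$ is
\[P(V,X)=(V\oplus X)^{(2)}/N(V)=\wh V\oplus (V*X)\oplus X^{(2)}.\]
We write its elements as
\begin{equation}\label{poly}
r=r_0+\sum_{j=1}^m(v_jx_j+x_jv_j')+r_2,
\end{equation}
with all $v'_j=0$ in the commutative case. The $v_j,v_j'\in V$ are the \emph{coefficients} of $r$, and $r_0$ is its \emph{constant term}.

For $e\in\Hom(X,V)$, the substitution $x\mapsto e(x)$ gives the value $r(e)\in\wh V$. The substitution $x\mapsto x+e(x)$ gives the \emph{translate} $r^e$. Translation is an automorphism of $P(V,X)$, and $r^e(e')=r(e+e')$. For a subspace $Y\subseteq X$, let $\pi_Y:P(V,X)\to P(V,X/Y)$ be the natural map. We say that $e$ \emph{lies in} a subspace $W$ if $eX\subseteq W$, and that $e$ is \emph{independent over} $W$ if $e^{-1}(W)=0$.

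\begin{defn}
A system of size $m\geq1$ over $V$ is a subspace $R\subseteq P(V,X)$ with $\dim R=\dim X=m$ and $R\cap\wh V=0$. A solution of $R$ is an $e\in\Hom(X,V)$ at which all $r\in R$ vanish. It is regular if
\[\dim\pi_Y(R^e)>\dim X/Y\qquad\text{for all subspaces } 0\neq Y\subsetneq X.\]
\end{defn}

In size one every solution is regular. A map $e$ is a regular solution of $R$ if and only if $e-t$ is a regular solution of $R^t$. Regularity is also unaffected by linear changes of the unknowns and by enlarging $V$.

Let $\co(R)$ be the span of the coefficients of the elements of $R$. Then $\dim\co(R)\le 2m^2$. We say that $R$ is \emph{over} a subspace $W$ if $R\subseteq P(W,X)$. This is the case as soon as $\co(R)\subseteq W$ and $R$ has a solution in $W$, since the constant terms then belong to $\wh W$.

If $R$ is over $W$, let $W[R]$ be the bilinear space $W\oplus X$ whose relations form the preimage of $R$ in $(W\oplus X)^{(2)}$. It extends $W$, and the inclusion $\iota:X\to W[R]$ is a solution of $R$. We write $\iota X$ for its image, to distinguish it from the unknowns. Call $R$ \emph{primitive} if
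\[\dim(R\cap P(W,Y))<\dim Y\qquad\text{for all }0\ne Y\subsetneq X.\]
This does not depend on $W$. The primitive extensions of $W$ are exactly the spaces $W[R]$ with $R$ primitive.

\begin{lem}\label{dich:lem}
Let $R$ be a system over $W\subseteq V$, and let $e$ be a regular solution in $V$. If $e$ neither lies in $W$ nor is independent over $W$, then $\delta(W+eX/W)<0$.

Moreover, if $W\le V$ and $e$ does not lie in $W$, then $e$ is independent over $W$, we have $W+eX\cong W[R]$ over $W$, and $W+eX\le V$.
\end{lem}
\begin{proof}
Let $Y=e^{-1}(W)$. After translating by a map $X\to W$ which agrees with $e$ on $Y$, we may assume that $e$ vanishes on $Y$. The induced map $\bar e$ on $X/Y$ identifies $W\oplus X/Y$ with $W+eX$, and under this identification $\pi_Y(R)\subseteq N(W+eX)/N(W)$. Since $\pi_Y(R^e)=(\pi_YR)^{\bar e}$, we get
\[\delta(W+eX/W)\le\dim X/Y-\dim\pi_Y(R^e).\]
For $0\ne Y\ne X$ the right side is negative. For $Y=0$ it is zero, and equality means that $N(W+eX)/N(W)=R$. Both assertions follow.
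\end{proof}

\begin{lem}\label{prim:lem}
Let $R\subseteq P(W,X)$ be a primitive system and $V=W[R]$.
\begin{enumerate}
\item The solution $\iota$ is regular.
\item Let $R'\subseteq P(W,X')$ be a system with a regular solution $e$ in $V$ which does not lie in $W$. Then $e=\iota h+t$ for an isomorphism $h:X'\to X$ and some $t\in\Hom(X',W)$. The map $a\mapsto ah+t$ is a bijection from the regular solutions of $R$ in $V$ onto those of $R'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $X=Y\oplus Z$ with $Y,Z\neq 0$, so that
\[P(W,X)=P(W,Y)\oplus\big((W\oplus Y)*Z\big)\oplus Z^{(2)}.\]
Identifying $X/Y$ with $Z$, we obtain $\pi_Y(r^\iota)$ from $r$ by substituting $y\mapsto\iota y$ and $z\mapsto\iota z+z$. Its quadratic part is the third component of $r$. If that is zero, its linear part is the second component of $r$, with $W\oplus Y$ regarded as a subspace of $V$. Thus the kernel of $r\mapsto\pi_Y(r^\iota)$ on $R$ is contained in $R\cap P(W,Y)$, which has dimension less than $\dim Y$. The image therefore has dimension greater than $\dim X/Y$.

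(2) We have $W\le V$. By Lemma~\ref{dich:lem}, $e$ is independent over $W$ and $\delta(W+eX'/W)=0$. Primitivity gives $W+eX'=V$, so $e=\iota h+t$ as stated. The substitution $x'\mapsto h(x')+t(x')$ maps $R'$ into $R$ because $e$ is a solution, and onto $R$ by dimension. Hence $R$ arises from $R'$ by translating by $t$ and then changing the unknowns by $h$. Both operations preserve regularity.
\end{proof}

\subsection{Bounding the number of solutions}

\begin{defn}
A cluster of size $m$ and length $n$ in $V$ is a system $R$ of size $m$ over $V$ together with regular solutions $e_1,\dots,e_n$ such that, for $y_1,\dots,y_n\in X$,
\[\sum y_i=0\ \text{ and }\ \sum e_i(y_i)=0\quad\text{imply}\quad y_1=\dots=y_n=0.\]
\end{defn}

Clusters are preserved by translation, by linear changes of the unknowns, and by permuting or omitting solutions. When $e_1=0$, the condition says that $e_2,\dots,e_n$ are injective and that the sum of their images is direct. In particular $\dim V\geq m(n-1)$.

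Fix a function $\mu$ from the positive integers to themselves with
\[\mu(m)\geq\lambda(m):=(2m^2+1)\,p^{2m^3(m+1)}+\dim S .\]
A cluster of size $m$ is \emph{long} if its length exceeds $\mu(m)$.

\begin{defn}
The class $\K$ consists of the bilinear spaces $V\supseteq S$ such that $S\le V$, and $V$ has no zero divisors and no long clusters.
\end{defn}

The class $\K$ contains $S$. It is closed under directed unions and under passing to subspaces containing $S$.

\begin{lem}\label{count:lem}
Suppose that $C\le V$ and that $C$ has no long clusters. Then any long cluster $(R;e_1,\dots,e_n)$ in $V$ can be translated and renumbered so that $e_1=0$ and $e_2$ is independent over $C+\co(R)$. In particular, its size is at most $\dim V/C$.
\end{lem}
\begin{proof}
Let $m$ be the size and put $k=2m^2$. Translate so that $e_1=0$. Put $W_1=C+\co(R)$ and $W_i=W_{i-1}+e_iX$. The system $R$ is over every $W_i$. We may assume that no $e_i$ is independent over $W_1$.

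By Lemma~\ref{dich:lem}, $\delta(W_i/W_{i-1})<0$ whenever $W_i\ne W_{i-1}$. Since $\delta(W_1/C)\le k$ and $\delta(W_n/C)\geq0$, this happens at most $k$ times. Thus $\dim W_n/C\le k(m+1)$, and the $e_i$ fall into at most $p^{km(m+1)}$ classes modulo $\Hom(X,C)$. As $n>\lambda(m)$, some class contains $k+2$ of them. Translating and renumbering again, we may assume that $e_1=0$ and that $e_2,\dots,e_{k+2}$ lie in $C$. We keep the name $R$ for the new system. Its constant terms are zero.

We claim that $\co(R)\subseteq C$. Otherwise write $W=C+\co(R)=C\oplus W'$, and choose $r\in R$ with a coefficient outside $C$. For $2\le i\le k+2$, substituting $e_i$ in \eqref{poly} gives a relation $\rho_i\in N(W)$. The component of $\rho_i$ in $W'*C$ is a nonzero element of $W'*e_iX$. Since the sum of the $e_iX$ is direct, these $k+1$ relations are linearly independent modulo $N(C)$. Hence $\delta(W/C)\le k-(k+1)<0$, a contradiction.

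So $R$ is over $C$. As $C$ has no long clusters, some $e_i$ does not lie in $C$. By Lemma~\ref{dich:lem} it is independent over $C=C+\co(R)$.
\end{proof}

\subsection{Amalgamation}

\begin{lem}\label{one:lem}
Let $A\in\K$. The free extension of $A$ belongs to $\K$. So does $A[R]$ for every system $R$ of size one over $A$ which has no solution in $A$.
\end{lem}
\begin{proof}
Let $V=A\oplus\F z$ be the extension in question. We have $S\le A\le V$. Suppose that $V\notin\K$. We first find a system $R'$ of size one over $A$ with one solution in $A$ and another outside $A$.

If $V$ has a long cluster, apply Lemma~\ref{count:lem} with $C=A$. Since $\dim V/A=1$, the resulting system has size one and coefficients in $A$, and $e_1,e_2$ are the required solutions.

Otherwise $V$ has a relation $(a+\alpha z)(b+\beta z)$ with nonzero factors, where $a,b\in A$ and $\alpha,\beta\in \F$ are not both zero. Let $R'$ be spanned by the nonconstant polynomial $(a+\alpha x)(b+\beta x)$. It vanishes at $z$, and also at an element of $A$ which makes one factor zero.

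Now $\delta(V/A)=0$ by Lemma~\ref{dich:lem}, so $V$ is not free. Thus $V=A[R]$, and Lemma~\ref{prim:lem}(2) converts the solution of $R'$ in $A$ into a solution of $R$ in $A$. This is a contradiction.
\end{proof}

\begin{prop}\label{amalg:prop}
Let $A\le B$ be in $\K$, and let $R$ be a primitive system of size $m$ over $A$ with $C=A[R]\in\K$. If $B[R]\notin\K$, then $C$ embeds over $A$ as a strong subspace of $B$. If in addition $m>1$, then $B[R]$ has a long cluster of size $m$.
\end{prop}
\begin{proof}
Put $V=B[R]$. Then $V=B+C$, $B\cap C=A$ and
\begin{equation}\label{free}
N(V)=N(B)+N(C).
\end{equation}
The extension $B\subseteq V$ is primitive, so $S\le V$. Any subspace between $C$ and $V$ has the form $C+B_1$ with $A\subseteq B_1\subseteq B$, and its relations are $N(C)+N(B_1)$. Therefore $\delta(C+B_1/C)=\delta(B_1/A)$ when $B_1/A$ is finite, and so $C\le V$.

By Lemma~\ref{dich:lem}, to embed $C$ it is enough to find a regular solution of $R$ which lies in $B$ but not in $A$.

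\emph{Case 1: $V$ has zero divisors.} Let $uv\in N(V)$ with $u,v\neq0$. Write $u=b+\iota x$ and $v=b'+\iota x'$ with $b,b'\in B$. Choose a decomposition $B=A\oplus B'$, and let $\bar b,\bar b'$ be the components of $b,b'$ in $B'$. By \eqref{free} the component of $uv$ in $B'*\iota X$ is zero, that is,
\begin{equation}\label{cross}
\bar b\,(\iota x')+(\iota x)\,\bar b'=0.
\end{equation}
Neither $B$ nor $C$ has zero divisors, so $(x,x')\ne(0,0)$ and $(\bar b,\bar b')\neq(0,0)$. By symmetry assume $x\neq0$. Then \eqref{cross} forces $\bar b\ne0$ and $x'\in\F x$. So $uv$ belongs to $N(B+\F\iota x)\setminus N(B)$. By primitivity $X=\F x$, and $R$ is spanned by $(b+x)(b'+x')$. Thus $m=1$, and $x\mapsto -b$ is a solution in $B$ but not in $A$.

\emph{Case 2: $V$ has a long cluster $(R';e_1,\dots,e_n)$,} in unknowns $X'$. We first show that some translate of $R'$ is over $B$. By Lemma~\ref{count:lem} applied to $C\le V$, we may assume that $e_1=0$ and that $e_2$ is independent over $U=C+\co(R')$. Write $e_2=b+c$, where $b$ lies in $B$ and $c$ lies in $C$, and translate the cluster by $c$. Now $R'$ is still over $U$, while $e_2=b$ lies in $B$ and is independent over $U$.

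Consider the linear map
\[\kappa:V^{(2)}\longrightarrow (V/U\oplus V/B)^{(2)}\longrightarrow (V/U)*(V/B),\]
where the first arrow is induced by $v\mapsto(v+U,v+B)$ and the second is the projection. It kills $U^{(2)}$ and $B^{(2)}$. By \eqref{free} it kills $N(V)$, so it is defined on $\wh V$. Write $r\in R'$ as in \eqref{poly}, with $x_j$ now a basis of $X'$, and apply $\kappa$ to $r(b)=0$. The constant and quadratic terms disappear, leaving
\[\sum_j(\bar v_j\bar b_j+\bar b_j\bar v_j')=0.\]
Here $\bar v_j=v_j+B$, $\bar v'_j=v'_j+B$ and $\bar b_j=b(x_j)+U$. The $\bar b_j$ are linearly independent, so all coefficients of $r$ belong to $B$. Since $R'$ has the solution $b$ in $B$, it is over $B$.

As $B\in\K$, some $e_i$ does not lie in $B$. Lemma~\ref{prim:lem}(2), with $W=B$, therefore transforms our cluster into a long cluster for $R$ itself, one of whose solutions, say $a$, lies in $B$. In particular the size is $m$.

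Suppose, for a contradiction, that every regular solution of $R$ in $B$ lies in $A$. Then $a$ lies in $A$. Let $e$ be a solution in the new cluster which does not lie in $B$. By Lemma~\ref{prim:lem}(2) with $R'=R$, we have $e=\iota h+t$ with $t$ in $B$, and $ah+t$ is a regular solution of $R$. This solution lies in $B$, hence in $A$. So $t$ lies in $A$, and $e$ lies in $C$. The remaining solutions in the cluster lie in $B$, hence in $A$. Thus the whole cluster lies in $C$, contradicting $C\in\K$.

Finally, if $m>1$ then Case 1 cannot occur, and Case 2 gives the last assertion.
\end{proof}

\section{Rings}\label{rings:sec}

\subsection{The theory $T_\mu$}

Let $1$ be the unit of $S$. Call $M\in\K$ \emph{total} if every element of $\wh M$ is the class of $1w$ for some $w\in M$. Since there are no zero divisors, $w$ is unique, and we identify $\wh M$ with $M$. Thus $M$ becomes a ring, with
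\[u\cdot v=w\iff uv-1w\in N(M).\]
It has $S$ as a subring and $1$ as a left unit, and $N(M)$ is the kernel of its multiplication. In the commutative case it is commutative. We use the language of rings with constants for the elements of $S$.

\begin{prop}\label{axioms:prop}
The members of $\K$ with no primitive extension in $\K$ are total and infinite, and every system of size one over such a member has a solution in it. They are the models of a consistent first-order theory $T_\mu$.
\end{prop}
\begin{proof}
Let $M$ be such a member. Systems of size one are primitive, so they have solutions in $M$ by Lemma~\ref{one:lem}. The equations $1x=w$ with $w\in\wh M$ show that $M$ is total. The map $x\mapsto x\cdot x+x$ is surjective and sends both $0$ and $-1$ to $0$, so $M$ is infinite.

Now let $M$ be an $\F$-algebra containing $S$, with left unit $1$, and commutative in the commutative case. A basis of a system of size $m$ over $M$ is given by a bounded number of elements of $M$ and by one of finitely many choices of quadratic parts. As $\F$ is finite, linear dependence of a given number of vectors is first-order. Hence primitivity, regularity and being a cluster of given size and length are first-order conditions. For each $k$ one sentence says that no $k$-dimensional extension of $S$ has more than $k$ independent relations over $N(S)$. So the condition $M\in\K$ is elementary.

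Suppose that $M\in \K$ and that $R$ is primitive of size $m$. Then $S\le M[R]$. By Lemma~\ref{count:lem}, $M[R]\notin\K$ if and only if $M[R]$ has zero divisors, or has a cluster of some size $l\le m$ and length $\mu(l)+1$. Both $M\oplus X$ and $P(M,X)$ are products of finitely many copies of $M$ with a finite space. Hence the bilinear map $M[R]\times M[R]\to P(M,X)/R$ is interpretable in $M$, uniformly in a basis of $R$. For each $m$, therefore, one sentence says that $M[R]\notin\K$ for all primitive $R$ of size $m$.

For consistency, build a chain $S=V_0\le V_1\le\cdots$ of finite members of $\K$. At stage $i$ consider a primitive system $R$ over $V_i$. Put $V_{i+1}=V_i[R]$ if this is in $\K$, and $V_{i+1}=V_i$ otherwise. Arrange that every primitive system over any $V_j$, in unknowns $\F^m$ for some $m$, is considered infinitely often. The union $M$ is in $\K$. Suppose $M[R]\in\K$ with $R$ primitive. Then $V_i[R]\in\K$ for all large $i$, so $R$ was adjoined infinitely often. The solutions so adjoined are regular by Lemma~\ref{prim:lem}(1), and each is independent over the span of the earlier ones. They give a long cluster in $M$, which is impossible.
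\end{proof}

\subsection{Strong minimality}

From now on strong subspaces are understood to contain $S$.

\begin{lem}\label{alg:lem}
Let $M\models T_\mu$ and $W\le M$. If $\delta(W'/W)=0$, then $W'\subseteq\acl(W)$.
\end{lem}
\begin{proof}
We first show that any system $R$ has only finitely many regular solutions in $M$. Choose a finite $A_0\le M$ over which $R$ is defined. If there were infinitely many, we could choose regular solutions $e_1,e_2,\dots$ such that $e_i$ does not lie in the finite space $A_{i-1}$, where $A_i=A_{i-1}+e_iX$. By Lemma~\ref{dich:lem} and induction, $e_i$ is independent over $A_{i-1}$ and $A_i\le M$. This would give a long cluster.

By Lemma~\ref{strong:lem}(3) we may assume that $W'=W[R]$ with $R$ primitive. The set of regular solutions of $R$ is finite and $W$-definable, and it contains $\iota$.
\end{proof}

\begin{lem}\label{rich:lem}
Let $M\models T_\mu$ be $\omega$-saturated. If $A\le M$ and $A\le C\in\K$ with $C$ finite, then $C$ embeds over $A$ as a strong subspace of $M$.
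\end{lem}
\begin{proof}
We may assume that $C$ is primitive or free over $A$. If $C=A[R]$ is primitive, then $M[R]\notin\K$, and Proposition~\ref{amalg:prop} applies. If $C$ is free, choose $z\in M\setminus\acl(A)$. By Lemma~\ref{alg:lem}, $d(z/A)=1$. Hence $A+\F z$ is free over $A$ and strong in $M$.
\end{proof}

\begin{prop}\label{sm:prop}
The theory $T_\mu$ is complete and strongly minimal. Moreover, let $M\models T_\mu$. Algebraically closed subsets of $M$ are strong subspaces, and for $W\le M$ and any finite tuple $c$,
\[\cl(W,c)\subseteq\acl(Wc)\qquad\text{and}\qquad\RM(c/W)=d(c/W).\]
\end{prop}
\begin{proof}
Consider the isomorphisms of bilinear spaces, fixing $S$ pointwise, between finite strong subspaces of two $\omega$-saturated models. The identity of $S$ is one of them. They preserve the graphs of addition and multiplication, and by Lemma~\ref{rich:lem} they form a back-and-forth system. So they are elementary, and $T_\mu$ is complete.

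Let $A$ be a finite strong subspace. Any $z\notin\acl(A)$ has $d(z/A)=1$. Any $z$ with $d(z/A)=1$ spans a strong free extension of $A$, so all such $z$ have the same type over $A$. Thus there is exactly one nonalgebraic $1$-type over $A$, and it is characterized by $d(z/A)=1$. Every finite set is contained in some such $A$, so $T_\mu$ is strongly minimal.

Now let $W\le M$ and $z\in M$. If $d(z/W)=0$, then $\cl(W,z)\subseteq\acl(W)$ by Lemma~\ref{alg:lem}. Suppose $d(z/W)=1$, so that $\cl(W,z)=W+\F z$. For finite $A\le W$ and $A'=\cl(A,z)$, inequality \eqref{submod} gives
\[1\le\delta(A'+W/W)\le\delta(A'/A'\cap W)\le\delta(A'/A)=d(z/A).\]
So $z\notin\acl(A)$ for all these $A$, and hence $z\notin\acl(W)$. This proves the displayed assertions for single elements. They follow for tuples from $\cl(W,zc)=\cl(\cl(W,z),c)$ and the additivity of $\delta$ and of Morley rank. Finally, an algebraically closed set is the directed union of the spaces $\cl(S,c)$, with $c$ ranging over its finite tuples.
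\end{proof}

\subsection{CM-triviality}

\begin{prop}\label{cm:prop}
The theory $T_\mu$ is CM-trivial.
\end{prop}
\begin{proof}
Work in a large saturated model $M$. The map $x\mapsto x\cdot x+x$ has finite fibers, by the first paragraph of the proof of Lemma~\ref{alg:lem}. So it is surjective and not injective on $\acl(\emptyset)$, which is therefore infinite. Thus Theorem~\ref{wei:thm} applies, and it suffices to consider real sets and tuples.

Let $A\subseteq B$ be algebraically closed, and let $c$ be a finite tuple with $\acl(Ac)\cap B=A$. Let $E\subseteq B$ be the set of real elements algebraic over $\Cb(c/B)$, and put $G=A\cap E$. All four sets are elementary submodels. We shall show that $\RM(c/G)\le\RM(c/A)$. Then $\Cb(c/A)\subseteq\acl^{eq}(G)\subseteq\acl^{eq}(E)$, as required.

Put $C=\cl(E,c)$. Since $c$ is independent from $B$ over $E$, we have $C\cap B=E$ and
\[d(c/B)\le\delta(B+C/B)\le\delta(C/E)=\RM(c/E)=\RM(c/B)=d(c/B).\]
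Equality holds throughout, so
\begin{equation}\label{indep}
B+C\le M\qquad\text{and}\qquad N(B+C)=N(B)+N(C).
\end{equation}
Put $H=\cl(A,c)$. Then $H\subseteq B+C$ and $H\cap B=A$. The linear span $\langle c\rangle$ meets $A$ inside $C\cap A=G$. Choose a complement $X_1$ to $\langle c\rangle\cap A$ in $\langle c\rangle$, and a complement $X\supseteq X_1$ to $A$ in $H$. Regard $X$ as a space of unknowns, with inclusion $\iota:X\to M$. Put $R=N(H)/N(A)\subseteq P(A,X)$. This need not be a system; its dimension is given by
\[\dim X-\dim R=\delta(H/A)=\RM(c/A).\]

Write $\iota=t+\gamma$, where $t$ lies in $B$ and vanishes on $X_1$, and $\gamma$ lies in $C$. Then $\gamma$ is independent over $B$, and the polynomials in $R^t\subseteq P(B,X)$ vanish at $\gamma$. We have $C\cap(B+\gamma X)=E+\gamma X$, so \eqref{indep} gives
\[N(B+\gamma X)=N(B)+N(E+\gamma X).\]
Consequently $R^t\subseteq P(E,X)$.

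Fix a basis $\bar r$ of $R$, and consider its orbit
\[O=\{\bar r^{\,s}: s\in\Hom(X,M),\ s|_{X_1}=0\}.\]
Identify polynomials with tuples from $M$, by listing their constant terms, their coefficients and the coordinates in $\F$ of their quadratic parts. Then $O$ is an orbit of a $\emptyset$-definable group action. It has the point $\bar r$ in $A$ and the point $\bar r^{\,t}$ in $E$, so it is definable over $A$ and over $E$. By weak elimination of imaginaries it is definable over $G$. Since $G\preceq M$, it has a point in $G$. Since $A\preceq M$, this point is $\bar r^{\,s}$ for some $s\in\Hom(X,A)$ vanishing on $X_1$.

Now $R^s\subseteq P(G,X)$ vanishes at $\iota-s$. The map $\iota-s$ is independent over $G$, and $G+(\iota-s)X$ contains $c$. Therefore
\[\RM(c/G)=d(c/G)\le\dim X-\dim R^s=\RM(c/A).\qedhere\]
\end{proof}

\subsection{Proofs of the main theorems}\label{proofs:sec}

\noindent\emph{Proof of Theorem~\ref{embed:thm}.}
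Take $M\models T_\mu$, using the commutative case if $S$ is commutative. By Propositions~\ref{sm:prop} and~\ref{cm:prop} and Theorem~\ref{pillay:thm}, $M$ is strongly minimal and interprets no infinite field. For $a\neq0$, the equations $a\cdot x=b$ and $x\cdot a=b$ are systems of size one, so they have solutions. The solutions are unique because there are no zero divisors.

In the commutative case $M$ is already a semifield. In general we make the unit two-sided by Kaplansky's trick. Let $\rho$ be the additive bijection $x\mapsto x\cdot1$, and put $x\circ y=\rho^{-1}(x)\cdot y$. Then $D=(M,+,\circ)$ is a semifield with unit $1$. It contains $S$ as a subring, since $\rho$ fixes $S$ pointwise. As $D$ is definable in $M$, it is strongly minimal and interprets no infinite field.
\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{main:thm}.}
Take the commutative case with $S=\F$. The constants are then definable in the pure ring, and the first assertion has been proved. To count the theories we show that, for $m\geq5$, the greatest length of a cluster of size $m$ in a model of $T_\mu$ is $\mu(m)-1$ or $\mu(m)$. This length is determined by the theory. So the choices $\mu(m)\in\{\lambda(m),\lambda(m)+2\}$ for $m\geq5$ give $2^{\aleph_0}$ distinct theories.

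Let $X$ be the dual of the $\F$-space $\F_{p^m}$, so that $\Sym^2X$ is the space of quadratic forms on $\F_{p^m}$. Put
\[q_\alpha(\xi)=\Tr(\alpha\xi^{p+1}),\qquad R=\{q_\alpha:\alpha\in\F_{p^m}\}.\]
The polar form of $q_\alpha$ is $\Tr((\alpha^p\xi^{p^2}+\alpha\xi)\eta^p)$. If $q_\alpha\in\Sym^2Y$ for a subspace $Y\subseteq X$, then every $\xi\in Y^\perp$ satisfies
\[\alpha^p\xi^{p^2}+\alpha\xi=0.\]
For fixed $\alpha\ne0$ this equation has at most $p^2$ roots $\xi$, and for fixed $\xi\neq0$ at most $p$ roots $\alpha$. It follows that $\dim R=m$, that $R\cap\Sym^2Y=0$ when $\dim Y<m-2$, and that $\dim(R\cap\Sym^2Y)\le1$ when $Y\neq X$. So $R$ is a primitive system over $\F$.

We check that $C=\F[R]$ is in $\K$. No subspace of $C$ of dimension less than $m-2$ has a nonzero relation. As $m\geq5$, there are no zero divisors. Suppose that $(R';e_1,\dots,e_n)$ is a long cluster of size $l$, normalized by Lemma~\ref{count:lem} applied to $\F\le C$. The span of $\co(R')$ and the image of $e_2$ has a nonzero relation, so $m-2\le2l^2+l$. But then $l\mu(l)\le\dim C=m+1\le 2l^2+l+3$, contrary to $\mu(l)\geq\lambda(l)$.

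Put $B_0=\F$ and $B_n=B_{n-1}[R]$. If $B_{n-1}\in\K$ and $B_n\notin\K$, then $B_n$ has a long cluster of size $m$ by Proposition~\ref{amalg:prop}. This requires $m\mu(m)\le\dim B_n=nm+1$. Hence $B_n\in\K$ for $n=\mu(m)-1$. The $n$ adjoined solutions form a cluster, and $B_n$ embeds in a model of $T_\mu$ by Lemma~\ref{rich:lem}.
\qed

\section{Projective planes and nilpotent groups}\label{planes:sec}

For a semifield $D$, let $\Pi(D)$ be the projective completion of the affine plane on $D^2$ with lines $y=ax+b$ and $x=c$. We use the following classical facts; see \cite[Chapters V and VI]{HP} and \cite[Section 3.1]{De}. The plane $\Pi(D)$ is a translation plane and a dual translation plane. It has Lenz--Barlotti class V.1 unless it is a Moufang plane, and it is a Moufang plane exactly when $D$ is alternative. The semifield $D$ is interpretable in $\Pi(D)$, uniformly, with the standard quadrangle as parameter.

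\medskip
\noindent\emph{Proof of Theorem~\ref{plane:thm}.}
Let $D$ be given by Theorem~\ref{main:thm} or~\ref{embed:thm}. The incidence structure $\Pi(D)$ is interpretable in $D$, so it interprets no infinite field. The set of points on any line is in $D$-definable bijection with $D\cup\{\infty\}$, so it is strongly minimal. Perspectivities show that the whole plane is in the definable closure of the points of one line and two further points. They also identify the affine plane with the square of a strongly minimal set. Thus $\Pi(D)$ is almost strongly minimal of Morley rank $2$.

By Corollary~\ref{classical:cor}, $D$ is not alternative, so $\Pi(D)$ has class V.1. If $S$ is a finite subsemifield of $D$, then $\Pi(S)$ is a subplane. Finally, an $\omega$-stable theory of planes has only countably many types of quadrangles. It therefore accounts for only countably many of the theories in Theorem~\ref{main:thm}, and we obtain $2^{\aleph_0}$ theories of planes.
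\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{group:cor}.}
The group $\Gamma=UT_3(D)$ is $D^3$ with the product
\[(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').\]
It is interpretable in $D$, so it is $\omega$-stable and interprets no infinite field. The commutator of the two displayed elements is $(0,0,ab'-a'b)$. Thus $\Gamma$ has class $2$, and its center $Z=0\times0\times D$ is strongly minimal.

Taking commutators with $(0,1,0)$ and $(1,0,0)$ gives a definable isomorphism $\Gamma/Z\cong Z\times Z$. So $\Gamma$ is connected of Morley rank $3$. Every model of its theory has such a definable isomorphism, and hence no proper elementary extension with the same center. An $\omega$-stable theory whose models are minimal over a strongly minimal set is uncountably categorical, by the argument of Baldwin and Lachlan (see~\cite{TZ}). Lastly, as in Mal'cev's interpretation, the commutator of $(a,0,c)$ and $(0,b,c')$ defines the multiplication of $D$ on $Z$.
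\qed

\end{document}
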